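\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\anyA}{\cA^{\circ}_{n,m}(\Psi)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\dq}{d_{\vv q}}
\newcommand{\proofstart}{\noindent\textit{Proof.} }
\newcommand{\proofend}{\hfill$\boxtimes$\par\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the zero-one law\\ for systems of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace*{-4ex}

\section{Introduction}

For a function $\psi:\N\to[0,+\infty)$, consider the numbers
$x\in[0,1]$ for which
$$
|qx+p|<\psi(q)
$$
has infinitely many solutions $(p,q)\in\Z\times\N$. In 1950, Cassels
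\cite{Cassels} showed that they form a set of Lebesgue measure $0$ or
$1$, whatever $\psi$ may be. Gallagher \cite{Gallagher} proved the same
with $p$ and $q$ required to be coprime. His theorem provides the step
from positive to full measure in the proof of the Duffin-Schaeffer
conjecture by Koukoulopoulos and Maynard \cite{KM}. It was extended to
simultaneous approximation by Vilchinski \cite{Vil}, and both laws were
extended to systems of linear forms by Beresnevich and Velani \cite{BV}.
This note gives a simpler proof of the theorem of Beresnevich and Velani.

Fix $n,m\in\N$ and $\Psi:\Z^n\to[0,+\infty)$. Points of $\R^{nm}$ are
written as $n\times m$ matrices, while $\vv p\in\Z^m$ and
$\vv q\in\Z^n\smallsetminus\{\vv0\}$ are rows. We write $|\cdot|$ both for
the supremum norm and for Lebesgue measure. Consider the inequality
\begin{equation}\label{e:main}
|\vv q\vv X+\vv p|<\Psi(\vv q)\,.
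\end{equation}
The matrices $\vv X\in[0,1]^{nm}$ for which it has infinitely many
solutions $(\vv p,\vv q)$ form the set $\cA_{n,m}(\Psi)$. Counting only
solutions with $\gcd(\vv p,\vv q)=1$ gives the set $\cA'_{n,m}(\Psi)$, and
counting only those with $\gcd(p_j,\vv q)=1$ for $j=1,\dots,m$ gives
$\cA''_{n,m}(\Psi)$. Each $\gcd$ is taken over all the components
involved. As in \cite{BV}, the symbol $\anyA$ stands for any one of the
three sets.

\begin{theorem}[Beresnevich and Velani]\label{t1}
The measure of $\anyA$ is $0$ or $1$ for every choice of $n$, $m$ and
$\Psi$.
\end{theorem}

The proof in \cite{BV} follows Gallagher's scheme. The case
$\Psi(\vv q)/|\vv q|\not\to0$ is set aside, and a lemma of Cassels is
combined with the $5r$-covering lemma to show that constant factors in
$\Psi$ do not affect the measure. For each prime $l$, an enlargement of the
set is then written as a union of three pieces, according as $l$ divides
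$\gcd(\vv q)$ not at all, exactly once or at least twice. The second piece
is split into $n$ further sets. These sets and the first piece are
invariant under affine maps, which are proved to be ergodic, and the third
piece is handled by periodicity. The same scheme underlies Li's
generalization \cite{Li}, the inhomogeneous laws of Ram\'irez
\cite{Ramirez} and Nash's formalization of Gallagher's theorem
\cite{Nash}. The cross fibering principle of \cite{BHV} lifts zero-one
laws to higher dimensions, but needs the law for one linear form as input.
The full measure criteria of \cite{BHaV} avoid ergodicity, but assume
quasi-independence.

Our proof needs no decomposition of the set, no ergodicity and no covering
lemma. It treats the three sets and all $\Psi$ at once, and quotes only
the Lebesgue density theorem. The idea is already visible for a reduced
fraction $p/q$. If $l\nmid q$, then $lp/q$ is reduced. If $l\mid q$, then
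\emph{of any two consecutive shifts $p/q+s/l$ and $p/q+(s+1)/l$, at least
one still has exact denominator $q$.} This is weaker than invariance.
However, it is enough to carry points of the set from near one of its
density points to near a density point of its complement, where there is
no room for them. The theorem thus comes down to the single inequality
(\ref{e:key}) below.

Multiplying by a large prime $l$, shifting by multiples of $1/l$ and
examining a density point at scale $1/l$ are ideas of Gallagher, adapted
to matrices in \cite{BV}. The scaling principle is due to Cassels. What
appears to be new is the use of consecutive shifts together with two
density points, which replaces the three-case analysis and all of its
invariance arguments.

\section{Auxiliary results}

Fix one of the three sets. Call $\vv p$ \emph{admissible} for $\vv q$ if
the pair satisfies the corresponding coprimality condition; for
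$\cA_{n,m}(\Psi)$ every $\vv p$ is admissible. We use only the following
two properties, which are immediate in each case.
\begin{itemize}
\item[(A1)] The vector $(1,\dots,1)$ is admissible for every $\vv q$.
\item[(A2)] If $\vv p$ is admissible for $\vv q$, then so is $\vv p'$,
provided that for each $j$ every prime factor of $\gcd(p'_j,\vv q)$
divides $p_j$.
\end{itemize}

Let $R_{\vv q}\subset\R^{nm}$ be the union of the planes
$\{\vv Y:\vv q\vv Y+\vv p=\vv0\}$ over the admissible $\vv p$. This set is
closed, and it is non-empty by (A1). With $|\vv q|_1:=|q_1|+\dots+|q_n|$,
the distance to it in the supremum norm is
\begin{equation}\label{e:dist}
\dq(\vv X):=\dist(\vv X,R_{\vv q})
=\min_{\vv p\ \mathrm{admissible}}\frac{|\vv q\vv X+\vv p|}{|\vv q|_1}\,,
\end{equation}
because $\vv Z\mapsto\vv q\vv Z$ maps the cube $|\vv Z|\le r$ onto the
cube $|\vv z|\le r|\vv q|_1$. By (A2), admissibility is preserved under
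$\vv p\mapsto\vv p\pm\vv q\vv S$ for $\vv S\in\Z^{nm}$, so $\dq$ is
$\Z^{nm}$-periodic. Put $\delta_{\vv q}:=\Psi(\vv q)/|\vv q|_1$ and, for
$c\ge1$,
$$
A_c:=\{\vv X\in\R^{nm}:\dq(\vv X)<c\,\delta_{\vv q}
\text{ for infinitely many }\vv q\}\,,\qquad A:=A_1\,.
$$
These are $\Z^{nm}$-periodic Borel sets. For given $\vv X$ and $\vv q$ only
finitely many $\vv p$ satisfy (\ref{e:main}), and therefore
$\anyA=A\cap[0,1]^{nm}$.

The first lemma is the matrix form of the observation about fractions made
in the introduction. We write $l\mid\vv q$ if $l$ divides every component
of $\vv q$.

\begin{lemma}\label{l1}
Let $l$ be a prime and $\vv X\in\R^{nm}$.
\begin{itemize}
\item[{\rm(i)}] If $l\nmid\vv q$, then $\dq(l\vv X)\le l\,\dq(\vv X)$.
\item[{\rm(ii)}] If $l\mid\vv q$, then every closed cube $Q$ of side $2/l$
contains a point $\vv X'\in\vv X+\frac1l\Z^{nm}$ with
$\dq(\vv X')\le\dq(\vv X)$.
\end{itemize}
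\end{lemma}

\proofstart Let $\vv p$ attain the minimum in (\ref{e:dist}). If
$l\nmid\vv q$, then $l\vv p$ is admissible by (A2), which gives (i).

Now let $l\mid\vv q$. For $\vv S\in\Z^{nm}$ put
$\vv X':=\vv X+\frac1l\vv S$ and $\vv p':=\vv p-\frac1l\vv q\vv S\in\Z^m$.
Then $\vv q\vv X'+\vv p'=\vv q\vv X+\vv p$, so it suffices to find $\vv S$
with $\vv X'\in Q$ and $\vv p'$ admissible. A prime other than $l$ that
divides $\vv q$ also divides $\vv p'-\vv p$. Thus only the prime $l$ needs
attention in (A2).

The condition $\vv X'\in Q$ lets each entry $s_{ij}$ range independently
over at least two consecutive integers. Start with any such $\vv S$. If
$l\mid p'_j$ but $l\nmid p_j$, then $l\nmid q_i/l$ for some $i$. Move
$s_{ij}$ to an adjacent value in its range. This changes $p'_j$ by
$\pm q_i/l$, so that now $l\nmid p'_j$, and it changes no other component
of $\vv p'$. After doing this for each such $j$, the vector $\vv p'$ is
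admissible. \proofend

The next statement is a form of Gallagher's observation
\cite[Lemma~1]{Gallagher} that the gaps between integers coprime to $q$
are $o(q)$. Here it follows from Lemma~\ref{l1}.

\begin{lemma}\label{l2}
For every $\vv X\in\R^{nm}$ we have $\dq(\vv X)\to0$ as
$|\vv q|\to\infty$.
\end{lemma}

\proofstart Let $M\in\N$. If some prime $l>M$ divides $\vv q$, apply
Lemma~\ref{l1}(ii) to a point of $R_{\vv q}$, with $Q$ centred at $\vv X$.
This gives $\dq(\vv X)\le1/l<1/M$. Otherwise every
$\vv p\equiv(1,\dots,1)\pmod{M!}$ is admissible, and
$\dq(\vv X)\le M!/|\vv q|_1$. Hence $\limsup\dq(\vv X)\le1/M$ for every
$M$. \proofend

Let $B(\vv X,r)$ be the open ball in the supremum norm, that is, the cube
of side $2r$ centred at $\vv X$. The Lebesgue density theorem says that
almost every point $\vv X$ of a measurable set $E\subset\R^{nm}$ is a
\emph{density point} of $E$, meaning that
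$|E\cap B(\vv X,r)|/|B(\vv X,r)|\to1$ as $r\to0$.

The last lemma is the scaling principle of \cite[Lemma~9]{Cassels} and
\cite[Lemma~4]{BV}. We prove it by Cassels' density argument, in the
familiar form which shows that porous sets are null. We work at the scale
$\dq(\vv X)$ rather than $\delta_{\vv q}$, so no assumption on $\Psi$ is
required.

\begin{lemma}\label{l3}
For every $c\ge1$ we have $|A_c\setminus A|=0$.
\end{lemma}

\proofstart The set $A_c\setminus A$ is the union over $N\in\N$ of the
Borel sets
$$
D_N:=\{\vv X\in A_c:\dq(\vv X)\ge\delta_{\vv q}
\text{ whenever }|\vv q|\ge N\}\,.
$$
Let $\vv X\in D_N$. For infinitely many $\vv q$ with $|\vv q|\ge N$, the
number $r:=\dq(\vv X)$ satisfies $\delta_{\vv q}\le r<c\,\delta_{\vv q}$,
and in particular $r>0$. Choose $\vv Y\in R_{\vv q}$ with
$|\vv X-\vv Y|=r$. On $B(\vv Y,r/c)$ we have $\dq<\delta_{\vv q}$, so this
ball misses $D_N$. It lies in $B(\vv X,2r)$ and fills the fixed proportion
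$(2c)^{-nm}$ of it. Since $r\to0$ by Lemma~\ref{l2}, $\vv X$ is not a
density point of $D_N$. As $\vv X\in D_N$ was arbitrary, $|D_N|=0$.
\proofend

\section{Proof of Theorem \ref{t1}}

Let $\alpha:=|\anyA|$. Take a prime $l$ and closed cubes $P$ and $Q$ of
sides $1/l$ and $2/l$ respectively. We claim that
\begin{equation}\label{e:incl}
lA\ \subset\ A_l\ \cup\ \big(\,l(A\cap Q)+\Z^{nm}\big)\,,
\end{equation}
where $lE:=\{l\vv X:\vv X\in E\}$. Indeed, let $\vv X\in A$ and consider
the infinitely many $\vv q$ with $\dq(\vv X)<\delta_{\vv q}$. If
$l\nmid\vv q$ for infinitely many of them, then $l\vv X\in A_l$ by
Lemma~\ref{l1}(i). Otherwise, for infinitely many $\vv q$,
Lemma~\ref{l1}(ii) gives a point $\vv X'$ of the finite set
$Q\cap(\vv X+\frac1l\Z^{nm})$ with $\dq(\vv X')<\delta_{\vv q}$. Some
$\vv X'$ occurs infinitely often. Then $\vv X'\in A\cap Q$ and
$l\vv X\in l\vv X'+\Z^{nm}$, as claimed.

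Now measure the sets in (\ref{e:incl}) inside the unit cube $lP$. There
$lA$ has measure $l^{nm}|A\cap P|$, and $A_l$ has measure $\alpha$ by
periodicity and Lemma~\ref{l3}. The last set has measure at most
$l^{nm}|A\cap Q|$, since reduction modulo $\Z^{nm}$ does not increase
measure. Therefore
\begin{equation}\label{e:key}
\frac{|A\cap P|}{|P|}\ \le\ \alpha\,+\,2^{nm}\,\frac{|A\cap Q|}{|Q|}\,.
\end{equation}

Suppose that $0<\alpha<1$. Centre $P$ at a density point of $A$ and $Q$ at
a density point of $\R^{nm}\setminus A$, and let $l\to\infty$ through the
primes. In the limit (\ref{e:key}) reads $1\le\alpha$, a contradiction.
\proofend

\section{Further results}

\noindent\textbf{$\Psi$-well and $\Psi$-badly approximable points.}
Lemma~\ref{l3}, applied to each of the functions $k^{-1}\Psi$ with
$k\in\N$, shows that the sets
$$
\bigcup_{k=1}^\infty\cA^\circ_{n,m}(k\Psi)\qquad\text{and}\qquad
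\bigcap_{k=1}^\infty\cA^\circ_{n,m}(k^{-1}\Psi)
$$
differ from $\anyA$ by null sets. Hence both obey the zero-one law. The
second is the set of $\Psi$-well approximable points, and its complement
in $\anyA$, the set of $\Psi$-badly approximable points, is null. This
recovers Theorems~2 and~3 and Corollaries~1 and~2 of \cite{BV}.

\bigskip

\noindent\textbf{Other coprimality conditions.} Coprimality entered the
proof only through (A1) and (A2). Both hold for the conditions in the
following statement, which has therefore been proved as well.

\begin{theorem}\label{t2}
Let $\mathcal J$ be a family of non-empty subsets of $\{1,\dots,m\}$. The
set of $\vv X\in[0,1]^{nm}$ for which $(\ref{e:main})$ has infinitely many
solutions satisfying
$$
\gcd\big((p_j)_{j\in J},\vv q\big)=1\qquad\text{for all }J\in\mathcal J
$$
has measure $0$ or $1$.
\end{theorem}

\noindent The three sets of Theorem~\ref{t1} arise when $\mathcal J$ is
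empty, consists of $\{1,\dots,m\}$ alone, or consists of all the
singletons. For $n=1$, the family of all two-element sets gives the
coprimality condition used by Hauke-Treuer and Ram\'irez \cite{HR} in
their work on multiplicative approximation.

\end{document}
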